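\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbf{P}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Alb}{\mathrm{Alb}}
\newcommand{\alb}{\mathrm{alb}}
\newcommand{\dto}{\dashrightarrow}

\title{Rational maps from punctual Hilbert schemes of regular surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of H.-Y. Lin's theorem that a lower-dimensional rational image of a punctual Hilbert scheme of a projective $K3$ surface is rationally connected. After the usual reduction by the Graber--Harris--Starr theorem, the argument needs only resolution of indeterminacy and basic facts about linear systems. It applies to every smooth projective surface of irregularity zero.
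\end{abstract}

\maketitle

\section{Introduction}

All varieties in this note are irreducible and defined over $\bC$. A smooth projective surface $S$ is called \emph{regular} if its irregularity $q(S) = h^1(S,\cO_S) = h^0(S,\Omega^1_S)$ is zero. Projective $K3$ surfaces are regular by definition. We write $S^{[k]}$ for the Hilbert scheme of $k \ge 1$ points on $S$, which is birational to the $k$-th symmetric power of $S$.

A \emph{rational curve} is the image of a non-constant morphism from $\bP^1$. A projective variety is \emph{uniruled} if its general point lies on a rational curve, and \emph{rationally connected} if a general pair of points does. Both notions are birational, and for an arbitrary variety they refer to a projective model.

We shall prove the following statement.

\begin{thm}\label{main}
Let $S$ be a regular surface, for instance a projective $K3$ surface, and let $f : S^{[k]} \dto B$ be a dominant rational map with $\dim B < 2k$. Then $B$ is a point or is rationally connected.
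\end{thm}

For $K3$ surfaces this is the main theorem of Lin's note~\cite{Lin13}, where it is used to reprove Voisin's theorem~\cite{Voisin} that symplectic involutions act trivially on $\CH_0(S)$. Lin's argument relies on the Bogomolov--Mumford theorem on the existence of rational curves in $S$~\cite{MoriMukai}. The 2016 revision of~\cite{Lin13} assumes moreover that $S$ contains infinitely many rational curves, which Chen, Gounelas and Liedtke~\cite{CGL} have since shown to be always true.

The $K3$ case also follows from theorems on varieties with trivial canonical bundle. The earliest is due to Koll\'ar and Larsen~\cite[Theorems 3 and 14]{KL}, who use the Miyaoka--Mori criterion and the semipositivity of direct images of relative canonical sheaves. Shorter proofs were found by Lin~\cite[Theorem 1.4]{Lin20} and by Lazi\'c and Peternell~\cite[Theorem A]{LP}. These combine two deep facts: the pseudo-effectivity of the canonical class of a non-uniruled manifold~\cite{BDPP}, and the semistability of the bundles of differential forms on the source, which~\cite{Lin20} derives from Yau's theorem.

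All of these proofs use the Graber--Harris--Starr theorem to pass from uniruledness to rational connectedness. We keep this step and dispense with the other theorems just listed. The idea is to look at the line bundle defining the induced map $S^k \dto B$. It has the form $L^{\boxtimes k}$, so the map factors through $T^k$, where $T$ is the image of $S$ under $|L|$. If $T$ is a curve, it is rational and $B$ is unirational. If $T$ is a surface, the general fiber runs into the indeterminacy locus, and this produces rational curves covering $B$. The canonical bundle plays no role, which is why $S$ may be any regular surface. In exchange, the method depends on the product $S^k$ and does not recover the results of~\cite{KL,Lin20,LP} for other Calabi--Yau varieties.

The individual ingredients are known. The passage to symmetric maps on $S^k$ is taken from~\cite{Lin13}. That indeterminacy along the general fiber forces the target to be uniruled is classical; see~\cite[VI.1.9]{Kollar} and its use in~\cite[proof of Theorem 14]{KL}. Our Lemma~\ref{key} is a form of this principle, close to~\cite[Lemma 3.1]{Lin13} and~\cite[Lemma 4.4]{LP}. The splitting of a complete linear system on a product is used, for another purpose, in~\cite[Proposition 18]{KL}. Our contribution is to observe that these facts together already yield the theorem.

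Section~\ref{prelim} reduces Theorem~\ref{main} to a statement about uniruledness, which is proved in Section~\ref{proof}. Section~\ref{sharp} shows that the hypothesis on $S$ cannot be dropped.

\section{Remarks on rational curves}\label{prelim}

We recall here two standard facts. The first concerns the maximal rationally connected (MRC) fibration of Campana and Koll\'ar--Miyaoka--Mori~\cite[IV.5]{Kollar}. For a smooth projective variety $B$, this is a dominant rational map $B \dto R$ to a projective variety whose general fibers are rationally connected or points.

\begin{thm}[{Graber--Harris--Starr~\cite[Corollary 1.4]{GHS}}]\label{GHS}
The base $R$ of the MRC fibration of a smooth projective variety is not uniruled.
\end{thm}

As in~\cite{Lin13}, this gives the following reduction.

\begin{cor}\label{reduction}
To prove Theorem~\ref{main}, it is enough to show that every projective variety $B$ which is rationally dominated by $S^{[k]}$ and satisfies $0 < \dim B < 2k$ is uniruled.
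\end{cor}

\begin{proof}
Suppose that $B$ is a counterexample to Theorem~\ref{main}; we may take it smooth and projective. The base $R$ of its MRC fibration is then dominated by $S^{[k]}$ and satisfies $0 < \dim R < 2k$. By Theorem~\ref{GHS}, it is not uniruled.
\end{proof}

The second fact is elementary.

\begin{lem}\label{chain}
Let $X$ be a smooth projective variety and $\pi : \widetilde X \to X$ a composition of blow-ups with smooth centers. Any two distinct points in a fiber of $\pi$ are joined by a chain of rational curves in $\widetilde X$.
\end{lem}

\begin{proof}
Let $\sigma : Y' \to Y$ be one of the blow-ups. Its fibers are projective spaces. Every morphism $\bP^1 \to Y$ lifts to $Y'$: it lifts over a dense open subset of $\bP^1$, because $\sigma$ is an isomorphism off the center and a Zariski locally trivial bundle over it, and the lift extends by properness. Thus two distinct points of $Y'$ are joined by a chain of rational curves whenever their images are equal or are so joined. The lemma follows by induction on the number of blow-ups.
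\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

We begin with a criterion for uniruledness. Let $X$ be a smooth projective variety. Any rational map $F : X \dto \bP^N$ can be written as $[s_0 : \dots : s_N]$, where the $s_i$ are sections of a line bundle $M$ whose common zero locus $Z$ has codimension at least $2$. We call $M$ the \emph{line bundle of $F$}. It is the unique extension to $X$ of $(F_{|X \setminus Z})^*\cO(1)$, so up to isomorphism it depends only on $F$. If $\phi_M$ denotes the rational map given by all the sections of $M$, then $F$ is $\phi_M$ followed by a linear projection.

\begin{lem}\label{key}
Let $F : X \dto B \subset \bP^N$ be a dominant rational map from a smooth projective variety to a projective variety with $\dim B < \dim X$, and let $M$ be its line bundle. If $\phi_M$ is generically finite onto its image, then $B$ is uniruled.
\end{lem}

\begin{rem}
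It matters that the $s_i$ have no common divisor. If we were allowed to multiply them all by a section of a sufficiently ample line bundle, every $F$ would be defined by sections of a very ample bundle, including the projection $E \times E \to E$ for an elliptic curve $E$.
\end{rem}

\begin{proof}[Proof of Lemma~\ref{key}]
Choose a dense open subset $U \subset X \setminus Z$ such that the restriction of $\phi_M$ to $U$ has finite fibers. As $F(U)$ contains a dense open subset of $B$, it suffices to find a rational curve through each point $b \in F(U)$. Number the coordinates so that $b$ is not on the hyperplane $H = \{t_0 = 0\}$, and set $D = \{s_0 = 0\} \subset X$.

Since $\dim B < \dim X$, the fiber of $F_{|U}$ over $b$ contains an irreducible curve. Its closure $C \subset X$ meets $D$. Otherwise, for every $s \in H^0(X,M)$, the function $s/s_0$ would be regular on the complete curve $C$, hence constant, and $\phi_M$ would contract $C \cap U$. Fix a point $y \in C \cap D$.

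By Hironaka's theorem~\cite{Hironaka}, there is a composition $\pi : \widetilde X \to X$ of blow-ups with smooth centers such that $G = F \circ \pi$ is a morphism. The closed set $\pi(G^{-1}(b))$ contains $C \cap U$, so it contains $C$. The closed set $\pi(G^{-1}(H))$ contains $D \setminus Z$, so it contains $D$, because $D$ has pure codimension $1$ and $Z$ has codimension at least $2$. Hence there are points $u, v \in \pi^{-1}(y)$ with $G(u) = b$ and $G(v) \in H$. By Lemma~\ref{chain}, they are joined by a chain of rational curves. The image of this chain under $G$ connects $b$ to $G(v) \ne b$, so it contains a rational curve through $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Corollary~\ref{reduction}, we may assume that $B \subset \bP^N$ is projective with $0 < \dim B < 2k$, and we have to show that $B$ is uniruled. Let $F : S^k \dto B$ be the composition of $f$ with the natural map $S^k \dto S^{[k]}$, and let $M$ be the line bundle of $F$.

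Since $H^1(S,\cO_S) = 0$, every line bundle on $S^k$ has the form $L_1 \boxtimes \dots \boxtimes L_k$ for unique $L_i \in \mathrm{Pic}(S)$.\footnote{See~\cite[Exercise III.12.6]{Hartshorne}. The restrictions of a line bundle to the slices $S \times \{z\}$, $z \in S^{k-1}$, have the same first Chern class, so they are isomorphic by the exponential sequence. The see-saw principle and induction on $k$ give the decomposition, and $L_i$ is recovered by restriction to a slice.} As $F$ is invariant under permutations of the factors, so is the class of $M$. Therefore $M \simeq L^{\boxtimes k}$ for a single line bundle $L$ on $S$, and the K\"unneth formula gives
\[
0 \ne H^0(S^k, M) = H^0(S,L)^{\otimes k}.
\]
In other words, $\phi_M$ is $\phi_L \times \dots \times \phi_L$ followed by the Segre embedding. Writing $T$ for the closure of the image of $\phi_L$, we obtain a factorization of $F$ into dominant maps
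\[
S^k \overset{\phi_M}{\dto} T^k \dto B.
\]

If $\dim T = 2$, then $\phi_M$ is generically finite, and $B$ is uniruled by Lemma~\ref{key}.

Otherwise $T$ is a curve, since $\dim B > 0$. This curve is rational: a non-zero holomorphic $1$-form on its normalization would pull back to a non-zero holomorphic $1$-form on $S$, whereas $q(S) = 0$. So $B$ is dominated by $(\bP^1)^k$, and is again uniruled.
\end{proof}

\section{A characterization of regular surfaces}\label{sharp}

We finish by noting that Theorem~\ref{main} covers all the surfaces for which its conclusion holds for every $k$.

\begin{cor}
A smooth projective surface $S$ is regular if and only if, for every $k \ge 1$, every variety $B$ which is rationally dominated by $S^{[k]}$ and satisfies $0 < \dim B < 2k$ is rationally connected.
\end{cor}

\begin{proof}
One implication is Theorem~\ref{main}. For the other, suppose that $q(S) > 0$ and choose $k$ with $2k > q(S)$. The morphism $S^k \to \Alb(S)$ sending $(x_1,\dots,x_k)$ to $\sum_i \alb(x_i)$ is symmetric and non-constant. Its image $B$ is thus dominated by $S^{[k]}$, and $0 < \dim B \le q(S) < 2k$. Being a subvariety of an abelian variety, $B$ contains no rational curve.
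\end{proof}

\begin{rem}
The assumption $\dim S = 2$ serves only to ensure that $T$ is a curve when $\phi_L$ is neither constant nor generically finite. The corresponding statement for symmetric powers is false in dimension $3$. Indeed, if $S$ is a $K3$ surface, then $Y = S \times \bP^1$ has $H^1(Y,\cO_Y) = 0$, but the $k$-th symmetric power of $Y$ dominates $S^{[k]}$, which has smaller dimension and is not uniruled.
\end{rem}

\end{document}
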